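\documentclass[a4paper,twoside,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of Osipov's inequalities for\\
prolate spheroidal wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The index $n$ of a prolate spheroidal wave function (PSWF) lies between
two elliptic integrals that involve the corresponding eigenvalue of the
prolate differential operator. Osipov proved this in 2012 by a detailed
study of a Pr\"ufer angle. Bonami and Karoui later gave a shorter argument
that yields the lower bound on $n$, and relied on Osipov for the upper bound.

We derive both bounds from one fact: the amplitude in the Liouville
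transformation of the prolate equation is a concave function of the phase.
This fact takes two lines to check. By Sturm comparison, it gives the lower
bound. The reciprocal of the amplitude is then convex, and the same
comparison gives the upper bound. The proof is self-contained, covers all
band limits, and needs no numerical verification.
\end{abstract}

\noindent
{\bf Math subject classification:} 33E10, 34C10, 34L15

\section{Introduction}
\label{sec_intro}

The aim of this paper is to give a short proof of the main inequalities
of Osipov \cite{Osipov} for prolate spheroidal wave functions
(see Proposition~\ref{prop_main} in Section~\ref{sec_summary}).

Given a band limit $c>0$, the PSWFs $\psi_0,\psi_1,\dots$ are the
eigenfunctions of the Fourier transform truncated to $[-1,1]$.
Slepian and Pollak \cite{SlepianPollak} observed that they also satisfy
the differential equation
\begin{align}
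\left( (1-t^2)\,\psi_n'(t) \right)' + (\chi_n-c^2t^2)\,\psi_n(t) = 0.
\label{eq_ode}
\end{align}
The WKB approximation suggests that $\psi_n$ oscillates with the phase
\begin{align}
S(t) = \int_0^t \sqrt{\frac{\chi_n-c^2x^2}{1-x^2}} \; dx.
\label{eq_phase}
\end{align}
Osipov turned this approximation into two strict inequalities between $n$
and values of $S$ \cite[Proposition~3; Theorems~9, 10]{Osipov}.
Here and below, the numbering is that of the arXiv versions.
The experiments in \cite[Section~5]{Osipov} show that both inequalities
are quite accurate.

The proof in \cite{Osipov} goes through twelve lemmas. It introduces
a Pr\"ufer angle, shows that this angle is monotone, and compares the
positive and negative contributions of an oscillatory term in its
differential equation. The lower bound on $n$ also needs an
explicit inequality in one variable, whose verification is left to the reader.

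The closest later work is that of Bonami and Karoui
\cite[Section~2]{BonamiKaroui}. They put \eqref{eq_ode} in Liouville normal
form, and show that the resulting potential is increasing to the right of the
origin by estimating a cubic polynomial in three ranges of $c^2/\chi_n$.
Sturm comparison then bounds the distance between consecutive roots
of $\psi_n$, from which the lower bound on $n$ follows.
They quote \cite{Osipov} for the upper bound on $n$, and for the location
of the roots when $\chi_n<c^2$.

We follow Bonami and Karoui in combining the Liouville transformation with
Sturm comparison, and simplify the proof in two ways.
First, only the sign of the potential is needed. This sign expresses the
concavity, as a function of $S$, of the amplitude
\begin{align*}
w(t) = \left( (1-t^2)(\chi_n-c^2t^2) \right)^{1/4},
\end{align*}
and it can be read off from a sum of squares.
Second, the function $(1-t^2)\psi_n'$ satisfies the same equation as $\psi_n$,
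with $w$ replaced by $1/w$. The reciprocal of a positive concave function is
convex, so the upper bound requires no further computation.

The passage from $w$ to $1/w$ is a classical device, namely a Darboux
transformation \cite{Darboux}. Sturm comparison has also been applied to both
a special function and its derivative by Filonov, Levitin, Polterovich
and Sher \cite{FLPS}, in the case of Bessel functions.

Section~\ref{sec_prel} recalls the basic properties of PSWFs and proves the
form of Sturm's theorem that we use. Section~\ref{sec_summary} states
the results, and Section~\ref{sec_analytical} proves them.

\section{Mathematical Preliminaries}
\label{sec_prel}

\subsection{Prolate Spheroidal Wave Functions}
\label{sec_pswf}

Throughout the paper, $c>0$ is a real number. The following classical theorem
(see \cite{SlepianPollak}, \cite{XRY}) contains everything that we assume
about PSWFs.

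\begin{thm}
Suppose that $n\geq 0$ is an integer. Then, $\psi_n$ is the restriction to
$[-1,1]$ of an entire function, and satisfies \eqref{eq_ode} with $\chi_n>0$.
It is real-valued, has the parity of $n$, and has exactly $n$ roots
in $(-1,1)$, all of them simple.
\label{thm_pswf}
\end{thm}

\subsection{Sturm Comparison}
\label{sec_sturm}

The next lemma is a version of Sturm's comparison theorem. We include its
proof, a standard Pr\"ufer argument, because our equations may be singular at
the endpoints. A dot denotes differentiation with respect to $s$.

\begin{lem}
Suppose that $\rho>0$ and $y$ are real $C^2$ functions on a bounded interval
$(\alpha,\beta)$, and that
\begin{align}
\frac{d}{ds}\left( \rho^2 \dot y \right) + \rho^2 y = 0.
\label{eq_rho}
\end{align}
Suppose also that $y$ has no roots in $(\alpha,\beta)$, and that
$\rho y$ tends to zero at both endpoints.
If $\ddot\rho<0$ throughout $(\alpha,\beta)$, then $\beta-\alpha<\pi$.
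If $\ddot\rho>0$ throughout $(\alpha,\beta)$, then $\beta-\alpha>\pi$.
\label{lem_sturm}
\end{lem}

\begin{proof}
Let $u=\rho y$. Differentiating the identity
$\rho\dot u-\dot\rho u=\rho^2\dot y$ and using \eqref{eq_rho}, we get
$\ddot u/u=\ddot\rho/\rho-1$. Hence the angle $\varphi=-\arctan(\dot u/u)$
satisfies
\begin{align}
\frac{d}{ds}(\varphi-s) = -\frac{\ddot\rho}{\rho}\,\cos^2\varphi,
\label{eq_angle}
\end{align}
where $\cos\varphi>0$. In either case, $\varphi-s$ is strictly monotone,
so $\varphi$ has a limit at each endpoint.
Since $\log|u|\to-\infty$ at both ends of a bounded interval, its derivative
$\dot u/u$ is unbounded above near $\alpha$ and unbounded below near $\beta$.
The limits of $\varphi$ are therefore $-\pi/2$ and $\pi/2$, and the increment
of $\varphi-s$ over the interval is $\pi-(\beta-\alpha)$.
By \eqref{eq_angle}, this increment has the sign of $-\ddot\rho$.
\end{proof}

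\section{Summary}
\label{sec_summary}

The following proposition is the main result of \cite{Osipov}, with the
borderline case $\chi_n=c^2$ included. It is proved in
Theorem~\ref{thm_main} in Section~\ref{sec_inequalities}.

\begin{prop}
Suppose that $n\geq 2$ is an integer, and that $t_n$ and $T$ are the largest
roots in $(-1,1)$ of $\psi_n$ and $\psi_n'$, respectively.
If $\chi_n\geq c^2$, then
\begin{align}
1+\frac{2}{\pi}\int_0^{t_n}\sqrt{\frac{\chi_n-c^2t^2}{1-t^2}}\;dt
< n <
\frac{2}{\pi}\int_0^{1}\sqrt{\frac{\chi_n-c^2t^2}{1-t^2}}\;dt.
\label{eq_main_large}
\end{align}
If $\chi_n<c^2$, then $t_n<T<\sqrt{\chi_n}/c$, and
\begin{align}
1+\frac{2}{\pi}\int_0^{t_n}\sqrt{\frac{\chi_n-c^2t^2}{1-t^2}}\;dt
< n <
\frac{2}{\pi}\int_0^{T}\sqrt{\frac{\chi_n-c^2t^2}{1-t^2}}\;dt.
\label{eq_main_small}
\end{align}
\label{prop_main}
\end{prop}

The same argument gives the known bounds that involve only $n$, $c$ and
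$\chi_n$. They are collected in the next proposition, and proved in
Corollary~\ref{cor_chi} in Section~\ref{sec_inequalities}.

\begin{prop}
Suppose that $n\geq 2$ is an integer, and that
$b=\min\{1,\sqrt{\chi_n}/c\}$. Then,
\begin{align}
n < \frac{2}{\pi}\int_0^{b}\sqrt{\frac{\chi_n-c^2t^2}{1-t^2}}\;dt < n+1.
\label{eq_n_plus_1}
\end{align}
Moreover,
\begin{itemize}
\item if $\chi_n\leq c^2$, then $n<2c/\pi$;
\item if $\chi_n\geq c^2$, then $c\leq\sqrt{\chi_n}<\pi(n+1)/2$.
\end{itemize}
\label{prop_chi}
\end{prop}

Inequality \eqref{eq_n_plus_1} is \cite[Theorem~1]{BonamiKaroui}.
For $\chi_n>c^2$, and with $n+3$ in place of $n+1$, it is
\cite[Theorem~18]{Osipov}. The last two assertions correspond to
\cite[Theorems~12, 13, 15]{Osipov}.

\section{Analytical Apparatus}
\label{sec_analytical}

In this section, $n\geq2$ is a fixed integer, and we write $\psi=\psi_n$,
$\chi=\chi_n$. We also put
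\begin{align}
p(t)=1-t^2, \qquad q(t)=\chi-c^2t^2, \qquad z=p\,\psi',
\qquad b=\min\left\{1,\sqrt{\chi}/c\right\}.
\label{eq_notation}
\end{align}
Equation \eqref{eq_ode} then reads $z'=-q\psi$, and $p$, $q$ are positive in
$(-b,b)$. Neither of the entire functions $\psi$, $z$ vanishes identically,
so each has finitely many roots in $[-1,1]$.

\subsection{Location of the Roots}
\label{sec_roots}

\begin{definition}
We denote by $t_1<\dots<t_n$ the roots of $\psi$ in $(-1,1)$, and by
$\tau$ the largest root of $z$ in $(-1,1)$ if $\chi<c^2$.
If $\chi\geq c^2$, we set $\tau=1$.
\label{def_roots}
\end{definition}

Thus $\tau$ is the upper limit of integration on the right-hand side of
\eqref{eq_main_large} or \eqref{eq_main_small}. By parity, $t_1=-t_n$ and
$z(\pm\tau)=0$. The next lemma (compare \cite[Lemma~1]{Osipov}) shows that all
these points lie in $[-b,b]$.

\begin{lem}
If $\chi\geq c^2$, then $t_n<\tau=b$. If $\chi<c^2$, then $t_n<\tau<b$.
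\label{lem_roots}
\end{lem}

\begin{proof}
The first assertion is immediate. Suppose that $\chi<c^2$, so that $b<1$ and
$q<0$ in $(b,1)$. We have
\begin{align}
(\psi z)' = p\,(\psi')^2-q\,\psi^2,
\label{eq_product}
\end{align}
which is positive in $(b,1)$ except possibly at finitely many points.
Since $z(1)=0$, it follows that $\psi z<0$ in $[b,1)$. Hence $t_n<b$ and
$\tau<b$. The root $t_n$ is simple, so \eqref{eq_product} also shows that
$\psi z>0$ just to the right of $t_n$. Therefore $z$ has a root in $(t_n,b)$.
\end{proof}

\subsection{Concavity of the Amplitude}
\label{sec_amplitude}

In the interval $(-b,b)$, we define
\begin{align}
f=\sqrt{q/p}, \qquad w=(pq)^{1/4}.
\label{eq_fw}
\end{align}
The phase \eqref{eq_phase} satisfies $S'=f$. Since $0<f\leq\sqrt{\chi/p}$,
it is finite, continuous, odd and strictly increasing on $[-b,b]$.
We take $s=S(t)$ as the new independent variable, so that a dot stands for
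$f^{-1}\,d/dt$. Because $pf=q/f=w^2$, the equations $\psi'=z/p$ and
$z'=-q\psi$ become
\begin{align}
\dot\psi=w^{-2}z, \qquad \dot z=-w^2\psi.
\label{eq_system}
\end{align}
Eliminating either unknown, we see that \eqref{eq_rho} holds for both pairs
\begin{align}
(\rho,y)=(w,\psi) \qquad\text{and}\qquad (\rho,y)=(1/w,z).
\label{eq_pairs}
\end{align}
The signs required by Lemma~\ref{lem_sturm} come from the following
computation.

\begin{lem}
For all $-b<t<b$,
\begin{align}
\frac{d^2w}{ds^2}<0, \qquad \frac{d^2}{ds^2}\left(\frac1w\right)>0.
\label{eq_concave}
\end{align}
\label{lem_concave}
\end{lem}

\begin{proof}
Let $A=p'/p$ and $B=q'/q$. Then $w'/w=(A+B)/4$ and $f'/f=(B-A)/2$, while
$A'=p''/p-A^2$ and $B'=q''/q-B^2$. Since $f^2\ddot w=w''-w'f'/f$,
\begin{align}
f^2\,\frac{\ddot w}{w}
& = \frac{A'+B'}{4}+\frac{(A+B)^2}{16}-\frac{B^2-A^2}{8} \nonumber \\
& = \frac14\left(\frac{p''}{p}+\frac{q''}{q}\right)
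    -\frac{(A-B)^2+4B^2}{16}.
\label{eq_squares}
\end{align}
This is negative, because $p''=-2$ and $q''=-2c^2$. Consequently, the second
derivative of $1/w$, which equals $2\dot w^2/w^3-\ddot w/w^2$, is positive.
\end{proof}

\begin{remark}
The potential in \cite{BonamiKaroui} equals $-\chi\ddot w/w$, so the sign of
$\ddot w$ also follows from \cite[Proposition~1]{BonamiKaroui}. It is implicit
in \cite[Lemma~7]{Osipov} as well. Identity \eqref{eq_squares} replaces both
computations, and applies to any positive $p$, $q$ with negative second
derivatives.
\end{remark}

\subsection{The Inequalities for $\chi_n$}
\label{sec_inequalities}

We first show that, measured by the phase, the roots of $\psi$ are less than
$\pi$ apart, and the roots of $z$ are more than $\pi$ apart. These statements
take the place of \cite[Lemmas~12 and 4]{Osipov}, respectively.

\begin{thm}
Suppose that $-b\leq x<x'\leq b$.
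\begin{itemize}
\item[(a)] If $x,x'$ are consecutive among the points $-b,t_1,\dots,t_n,b$,
then $S(x')-S(x)<\pi$.
\item[(b)] If $x,x'$ are consecutive roots of $z$, then $S(x')-S(x)>\pi$.
\end{itemize}
\label{thm_gaps}
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem_sturm} on the interval $(S(x),S(x'))$, to the first
pair in \eqref{eq_pairs} for (a), and to the second pair for (b).
In view of Lemma~\ref{lem_concave}, it remains to check that $\rho y$ tends
to zero at the endpoints. This is clear at an endpoint inside $(-b,b)$,
where $y$ vanishes.

In (a), $w\psi\to0$ as $t\to\pm b$, because $pq$ vanishes at $\pm b$.
In (b), by Lemma~\ref{lem_roots}, an endpoint $\pm b$ can occur only if
$\chi\geq c^2$. In that case $b=1$ and $q\geq\chi p$, so
\begin{align*}
|z|/w \leq \chi^{-1/4}\,p^{1/2}\,|\psi'| \to 0
\qquad\text{as } t\to\pm1. \tag*{\qedhere}
\end{align*}
\end{proof}

Proposition~\ref{prop_main} now follows by counting intervals.

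\begin{thm}
Suppose that $t_n$ and $\tau$ are as in Definition~\ref{def_roots}. Then,
\begin{align}
1+\frac{2}{\pi}\,S(t_n) < n < \frac{2}{\pi}\,S(\tau).
\label{eq_main}
\end{align}
\label{thm_main}
\end{thm}

\begin{proof}
The roots of $\psi$ divide $[-t_n,t_n]$ into $n-1\geq1$ intervals.
Since $S$ is odd, Theorem~\ref{thm_gaps}(a) gives $2S(t_n)<(n-1)\pi$.

The function $z$ vanishes at $\pm\tau$ and, by Rolle's theorem, in each of the
$n-1$ intervals $(t_i,t_{i+1})$. By Lemma~\ref{lem_roots}, these intervals lie
in $(-\tau,\tau)$, and $\tau\leq b$. Thus the roots of $z$ divide
$[-\tau,\tau]$ into at least $n$ intervals, and Theorem~\ref{thm_gaps}(b)
gives $2S(\tau)>n\pi$.
\end{proof}

Finally, we obtain Proposition~\ref{prop_chi}.

\begin{cor}
We have $n\pi<2S(b)<(n+1)\pi$. If $\chi\leq c^2$, then $n<2c/\pi$.
If $\chi\geq c^2$, then $\sqrt{\chi}<\pi(n+1)/2$.
\label{cor_chi}
\end{cor}

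\begin{proof}
The lower bound on $S(b)$ follows from \eqref{eq_main}, since $\tau\leq b$.
The upper bound is the sum of the $n+1$ inequalities in
Theorem~\ref{thm_gaps}(a). If $\chi\leq c^2$, then $f\leq c$, so $S(b)\leq c$.
If $\chi\geq c^2$, then $b=1$ and $f\geq\sqrt\chi$, so $S(b)\geq\sqrt\chi$.
\end{proof}

\end{document}
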